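\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,bm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\ba{\bm{a}}\def\be{\bm{e}}\def\bg{\bm{g}}\def\bp{\bm{p}}\def\bq{\bm{q}}
\def\bt{\bm{t}}\def\bu{\bm{u}}\def\bv{\bm{v}}\def\bw{\bm{w}}
\def\bx{\bm{x}}\def\bz{\bm{z}}
\def\BD{\bm{D}}\def\BG{\bm{G}}\def\BH{\bm{H}}\def\BI{\bm{I}}\def\BM{\bm{M}}
\def\BN{\bm{N}}\def\BS{\bm{S}}\def\BW{\bm{W}}\def\BX{\bm{X}}
\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\F{\mathbb{F}}
\def\E{\mathbb{E}}\def\P{\mathbb{P}}
\def\MR{\mathcal{R}}\def\MX{\mathcal{X}}\def\MK{\mathcal{K}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\one}[1]{\mathbf{1}_{\{#1\}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
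\DeclareMathOperator{\im}{Im}

\title{A loss function with only three critical points for solving quadratic equations beyond the Gaussian model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a real or complex vector $\bx$ of length $n$ from the equations $y_k=|\ba_k^*\bx|^2$, $k=1,\dots,m$. Li, Cai and Wei found a loss without spurious local minima for a fixed real $\bx$ and $m\gtrsim n$ Gaussian measurements. We construct a real-analytic loss whose only critical points are the solutions and a nondegenerate saddle at the origin. In the real case this leaves three critical points, the fewest possible for an even function. The result holds for all $\bx$ simultaneously, with $m\gtrsim n$ and no overparametrization, in two non-Gaussian models. The first requires only a lower bound on the two-dimensional marginals near zero. It assumes no moments and contains all isotropic log-concave laws. The second consists of i.i.d.\ centered entries of finite variance, under exactly the conditions needed for identifiability. We also show that no loss of the customary form can cover all well-posed sub-Gaussian models.
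\end{abstract}

\section{Introduction}\label{sec:intro}
Phase retrieval asks for a vector $\bx\in\F^n$, where $\F=\R$ or $\C$ and $n\ge2$, given measurement vectors $\ba_1,\dots,\ba_m\in\F^n$ and the numbers
\begin{equation}\label{eq:problem}
y_k=|\ba_k^*\bx|^2,\qquad k=1,\dots,m.
\end{equation}
The vectors $\phi\bx$ with $\phi\in\F$ and $|\phi|=1$ all produce the same data. We call them the \emph{solutions} and write $\dist(\bz,\bx)=\min_{|\phi|=1}\|\bz-\phi\bx\|$.

For Gaussian measurements, $m\gtrsim n$ equations suffice for the convex relaxation PhaseLift \cite{CL} and for gradient methods started from a spectral estimate \cite{CC,WGE}. The analysis of PhaseLift has been extended to i.i.d.\ sub-Gaussian entries \cite{KS} and to entries with slightly more than four moments \cite{HL}. Methods that begin with a spectral estimate have also been analyzed beyond the Gaussian model \cite{DR,GLW}.

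A different question is whether a loss can have a landscape so simple that no initialization is needed. For the quartic loss
\begin{equation}\label{eq:quartic}
\tilde f(\bz)=\frac1{2m}\sum_{k=1}^m\big(|\ba_k^*\bz|^2-y_k\big)^2
\end{equation}
with Gaussian measurements, Sun, Qu and Wright \cite{SQW} excluded spurious local minima when $m\gtrsim n\log^3n$, and Cai, Huang, Li and Wang \cite{CHLWlog} did so when $m\gtrsim n\log n$. Li, Cai and Wei \cite{LCW} reached the optimal order by inserting an activation function into \eqref{eq:quartic}. Their theorem concerns a fixed real $\bx$ and $m\gtrsim n$ real Gaussian measurements. It states that, with probability $1-e^{-\Omega(m)}$, their loss has no spurious local minima and has a direction of negative curvature at each saddle point. Smoothed amplitude, perturbed amplitude and quotient intensity losses have the same property in the same model \cite{CHLWsaf,CHLW1,CHLW2}.

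Outside the Gaussian model, the strongest landscape results that we know are due to McRae. They treat i.i.d.\ sub-Gaussian entries with $m\gtrsim n$, but they replace the unknown vector by an $n\times p$ matrix. The width is $p\approx\log n$ for the quartic loss \cite{Mc1} and a sufficiently large constant for the amplitude loss \cite{Mc2}. In this paper we stay in $\F^n$, admit far more general distributions, and remove every saddle point except the origin.

\subsection{Motivation and main result}
The distribution of the measurements does affect the landscape. Let $\ba\in\R^n$ have i.i.d.\ centered entries of variance one and fourth moment $\mu$. For symmetric $\BD$,
\begin{equation}\label{eq:second}
\E(\ba^\top\BD\ba)^2=(\tr\BD)^2+2\sum_{j\ne l}D_{jl}^2+(\mu-1)\sum_jD_{jj}^2 .
\end{equation}
Take $\bx=\be_1+\be_2$ and $\BD=\bz\bz^\top-\bx\bx^\top$. Then \eqref{eq:second} equals $16$ at $\bz=\be_1-\be_2$, and it is at least $\mu-1$ on the boundary of $\{z_1>0>z_2\}$. So for $\mu>17$ even the expectation of \eqref{eq:quartic} has a spurious local minimizer.

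We assume that $\ba_1,\dots,\ba_m$ are independent copies of a random vector $\ba$ from one of two models.
\begin{description}
\item[(A) Spread marginals.] There is $\sigma\in(0,1]$ such that
\[
\P\big((\ba^*\bu,\ba^*\bv)\in E\big)\ge\sigma\vol(E)
\]
for all orthonormal $\bu,\bv$ and all Borel sets $E\subset\{(s,t)\in\F^2:|s|,|t|\le\sigma\}$.
\item[(B) Independent entries.] The entries of $\ba$ are independent copies of a variable $\xi\in\F$ with $\E\xi=0$, $\E|\xi|^2=1$ and $\P(|\xi|=1)<1$. If $\F=\C$, we also require $|\E\xi^2|<1$.
\end{description}
Condition (A) is only a lower bound. It holds with an absolute $\sigma$ for all isotropic log-concave laws (Lemma~\ref{lem:lc}) and for the rotation-invariant Cauchy law. It survives, with $p\sigma$ in place of $\sigma$, if a fraction $1-p$ of the distribution is replaced by an arbitrary law.

In (B), the last two conditions are necessary for recovery by any method. If $|\xi|=1$ almost surely, then $\be_1$ and $\be_2$ give the same data. If $\F=\C$ and $|\E\xi^2|=1$, then $\bx$ and $\bar\bx$ give the same data.

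\paragraph{The loss.}
We first damp overly large measurement vectors. For $L>0$, choose
\begin{equation}\label{eq:weights}
\BW_L\in\operatorname*{argmax}_{\BW\succeq0}\Big\{\frac1m\sum_{k=1}^m\log(1+\ba_k^*\BW\ba_k)-L\tr\BW\Big\},
\qquad
\rho_k^{(L)}=\frac1{1+\ba_k^*\BW_L\ba_k}.
\end{equation}
This concave program does not involve the data $y_k$. All weights equal one when $\frac1m\sum_k\ba_k\ba_k^*\preceq L\BI$, so for Gaussian measurements they can be ignored. Fix $\epsilon\in(0,1]$ and write
\[
\rho_k=\rho_k^{(1+\epsilon)},\qquad \av{b_k}=\frac1m\sum_{k=1}^m\rho_kb_k,\qquad \bar y=\av{y_k},\qquad \delta_k=\delta(y_k+\bar y),
\]
where $\delta>0$ is a small constant. Our loss is
\begin{equation}\label{eq:loss}
f(\bz)=e^{\bz^*\BN\bz}\,h(\bz),\qquad
h(\bz)=\av{\sqrt{\big(|\ba_k^*\bz|^2-y_k\big)^2+\delta_k^2}-\delta_k}.
\end{equation}
The factor $h$ is a smoothed $\ell_1$ residual. The exponential factor does not change the zeros of $h$, but it tilts the graph towards the line through $\bx$.

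In model (A) we take $\epsilon=1$ and, for constants $\eta>0$ and $L\ge2$,
\begin{equation}\label{eq:NA}
\BN=\frac1{2m}\sum_{k=1}^m\frac{\rho_k^{(L)}\,\ba_k\ba_k^*}{y_k+\eta\bar y}.
\end{equation}
In model (B), put
\[
\tau=|\E\xi^2|^2,\qquad T_R(t)=\frac{Rt}{R+t},\qquad
\psi(s)=\frac{\one{|s|>1}-\P(|\xi|>1)}{\E(|\xi|^2-1)_+}.
\]
For $\bt\in\R^m$ let $\BG=\av{t_k\ba_k\ba_k^*}$, and define a Hermitian matrix $\MX(\bt)$ as follows. Its $j$th diagonal entry is $\av{t_k\psi(a_{kj})}$. Its off-diagonal entries are those of $\BG/2$ if $\F=\R$, and those of $(\BG-\tau\bar\BG)/(1-\tau^2)$ if $\F=\C$. For constants $\gamma$ and $R$ we take
\begin{equation}\label{eq:NB}
\BN=\frac1{\bar y}\Big(\frac18\BI+\gamma(\BI-\widehat\BX)\Big),\qquad
\widehat\BX=\MX\big((T_R(y_k/\bar y))_{k=1}^m\big).
\end{equation}
In both models, once the weights are known, $f$ and $\nabla f$ cost $O(mn)$ operations to evaluate. No eigenvector of $\BN$ is computed.

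\begin{theorem}[Main result]\label{thm:main}
Assume (A) or (B). The parameters of $f$, and constants $c,C>0$, can be chosen depending only on $\sigma$ or on the law of $\xi$, respectively, so that the following holds. If $m\ge Cn$, then with probability at least $1-e^{-cm}$, simultaneously for all nonzero $\bx\in\F^n$, the function $f$ is real-analytic and has these properties.
\begin{enumerate}
\item[(i)] Its critical points are exactly the origin and the solutions, and the solutions are its global minimizers. Moreover,
\[
\|\nabla f(\bz)\|\ge c\min\{\|\bz\|,\dist(\bz,\bx)\}\qquad\text{for all }\bz\in\F^n .
\]
\item[(ii)] The origin is a nondegenerate saddle: $\nabla^2f(0)[\bx,\bx]\le-c\|\bx\|^2$, and $\nabla^2f(0)[\bu,\bu]\ge2\|\bu\|^2$ for all $\bu\perp\bx$.
\item[(iii)] If $\dist(\bz,\bx)\le c\|\bx\|$ and $\im(\bz^*\bw)=0$, then $\nabla^2f(\bz)[\bw,\bw]\ge\|\bw\|^2$.
\item[(iv)] If $\|\bz\|\le2\|\bx\|$, then $\|\nabla^2f(\bz)\|\le C$.
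\end{enumerate}
\end{theorem}

Every differentiable even function is critical at the origin, so the critical set in (i) cannot be smaller. For $\F=\R$ it is $\{0,\bx,-\bx\}$, and (iii) is strong convexity near $\pm\bx$. In the losses of \cite{LCW,CHLW2}, by contrast, the gradient flow is repelled from the origin in all directions, and further saddle points are allowed. For log-concave measurements we need neither the weights nor any knowledge of the covariance.

\begin{corollary}\label{cor:lc}
Let $\ba$ be log-concave with $\E\ba=0$ and $\E\ba\ba^*\succ0$. If $\F=\C$, assume also that $\E\ba\ba^\top=0$. Define $f$ by \eqref{eq:loss} and \eqref{eq:NA} with all weights equal to one. There are absolute constants $\delta,\eta,c,C$ such that, for $m\ge Cn$, the following holds with probability at least $1-2e^{-c\sqrt m}$. For every $\bx\ne0$, the only critical points of $f$ are the solutions and a nondegenerate saddle at the origin.
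\end{corollary}

Several ingredients come from earlier work. The matrix \eqref{eq:NA} exploits small measurements, as do the null and orthogonality-promoting initializations \cite{CFL,WGE,DR} and the quotient losses \cite{CHLW2}. Playing the sharpness of the $\ell_1$ residual against its weak convexity is the method of \cite{DR,DDP}, and smoothed versions of that residual appear in \cite{ZX}. A condition like (A) was used in \cite{YS} for learning a single neuron. Reweighting samples to control their spectrum is familiar from \cite{CSV,CG}, and Gaussian smoothing of heavy-tailed quadratic forms from \cite{Ol}. Test functions that isolate one coordinate, like $\psi$, are used in \cite{ADRT} to prove stability for independent variables. To our knowledge, the multiplicative tilt in \eqref{eq:loss} and the resulting landscape theorems are new.

\subsection{A limit to universality}
One would like to replace (A) and (B) by the sole requirement that \eqref{eq:problem} be stably solvable, as in \cite{EM}. This is impossible for losses of the customary form, even if the loss is tailored to the distribution.

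Call a loss \emph{coordinate-free} if it depends on $\bz$ only through $\|\bz\|$ and the multiset of pairs $(|\ba_k^*\bz|,y_k)$. This class contains \eqref{eq:quartic}, the losses of \cite{LCW,CHLW2}, and the loss of Corollary~\ref{cor:lc}. Consider the bounded isotropic vector
\begin{equation}\label{eq:bad}
\ba=\big(\xi_1,\ \xi_2/\sqrt5,\ \dots,\ \xi_n/\sqrt5\big)\in\R^n ,
\end{equation}
where the $\xi_j$ are independent, $\xi_1$ is uniform on $\{\pm1\}$, and the others are uniform on $\{\pm1,\pm3\}$. Call a sample \emph{balanced} if each of the $P=2\cdot4^{n-1}$ possible vectors occurs equally often.

\begin{theorem}\label{thm:nogo}
The model \eqref{eq:bad} is stable: $\E(\ba^\top\BD\ba)^2\ge c\|\BD\|_F^2$ for all symmetric $\BD$ of rank at most two, with $c>0$ absolute. Nevertheless, let $\bx=\be_1$, let the sample be balanced, and let $f$ be a coordinate-free loss that is continuous on $\R^n\setminus\{0\}$ and tends to infinity at infinity. Suppose that either
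\begin{enumerate}
\item[(a)] $f$ is $C^2$ near the origin and has a direction of negative curvature there, or
\item[(b)] for some $r>0$ and all unit $\bz$, the map $t\mapsto f(t\bz)$ is nonincreasing on $(0,r]$.
\end{enumerate}
Then $f$ has a local minimizer outside $\{0,\bx,-\bx\}$. If $P$ divides $m$, an i.i.d.\ sample is balanced with probability at least $(m+1)^{-P}$.
\end{theorem}

Thus, in each fixed dimension, no such loss can be free of spurious local minima with probability $1-e^{-\Omega(m)}$. A balanced sample reproduces the law of $\ba$ exactly, so the obstruction is already present at the population level.

\subsection{Organization and notation}
Section~\ref{sec:landscape} describes the landscape under three deterministic conditions and deduces Theorem~\ref{thm:main}. Section~\ref{sec:proofs} proves these statements, along with Corollary~\ref{cor:lc} and Theorem~\ref{thm:nogo}. The lemmas used there are proved in Section~\ref{sec:tech}, and Section~\ref{sec:conclusion} lists what remains open.

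The symbol $\|\cdot\|$ denotes the Euclidean or operator norm, and $\be_j$ is the $j$th standard basis vector. A bar over a vector or matrix denotes entrywise conjugation. Gradients, Hessians, volumes and log-concavity refer to $\F^n$ as a real Euclidean space. We write $\nabla^2f(\bz)[\bw,\bw]$ for the second derivative of $t\mapsto f(\bz+t\bw)$ at $t=0$. We also set
\[
r_k=|\ba_k^*\bz|^2-y_k,\qquad H_k(r)=\sqrt{r^2+\delta_k^2}-\delta_k,\qquad \ell=\av{|r_k|},
\]
so that $h=\av{H_k(r_k)}$.

\section{Geometric landscape of the tilted loss}\label{sec:landscape}
Multiplying $\bx$ and $\bz$ by $t>0$ multiplies $f$ by $t^2$. We may therefore assume $\|\bx\|=1$. The analysis uses three conditions, with constants $\kappa\in(0,1]$ and $\Lambda<\infty$.
\begin{enumerate}
\item[(C1)] $\av{\ba_k\ba_k^*}\preceq2\BI$.
\item[(C2)] $\av{|\ba_k^*\BD\ba_k|}\ge\kappa\|\BD\|$ for every Hermitian $\BD$ of rank at most two.
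\item[(C3)] $0\preceq\BN\preceq\Lambda\BI$, $\bx^*\BN\bx\le\frac12$, and $\bu^*\BN\bu\ge\Gamma\|\bu\|^2$ for all $\bu\perp\bx$, where $\Gamma=1200/\kappa^2$.
\end{enumerate}
We fix $\delta=\kappa^2/1600$. Conditions (C1) and (C2) give $\kappa\le\bar y\le2$. Hence every $\delta_k$ is positive, $f$ is real-analytic, and $\av{\delta_k}\le4\delta$.

Two regions suffice:
\[
\MR_1=\{\bz:\dist(\bz,\bx)\le\kappa/100\},\qquad \MR_2=\F^n\setminus\MR_1 .
\]
The next four theorems are deterministic. They assume (C1)--(C3) and hold for any such matrix $\BN$.

\begin{theorem}\label{thm:R1}
For $\bz\in\MR_1$ we have $\|\nabla f(\bz)\|\ge6\dist(\bz,\bx)$.
\end{theorem}

\begin{theorem}\label{thm:R2}
For $\bz\in\MR_2$ we have $\|\nabla f(\bz)\|\ge\frac{\kappa^2}{804}\|\bz\|$.
\end{theorem}

\begin{theorem}\label{thm:origin}
We have $\nabla^2f(0)[\bx,\bx]\le-\kappa^2/400$, and $\nabla^2f(0)[\bu,\bu]\ge2\|\bu\|^2$ for all $\bu\perp\bx$.
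\end{theorem}

\begin{theorem}\label{thm:hess}
Statements (iii) and (iv) of Theorem~\ref{thm:main} hold with constants depending only on $\kappa$ and $\Lambda$.
\end{theorem}

The distribution of the measurements enters only through the following result.

\begin{theorem}\label{thm:random}
In each of the models (A) and (B), there are $\kappa,\Lambda,c,C$ and parameters for $\BN$ and the weights, depending only on $\sigma$ or on the law of $\xi$, with the following property. If $m\ge Cn$, then with probability at least $1-e^{-cm}$ conditions (C1)--(C3) hold for all unit vectors $\bx$.
\end{theorem}

Theorem~\ref{thm:main} follows from these five theorems. The solutions are critical because $f\ge0$ vanishes there, and the origin is critical because $f$ is even. Theorems~\ref{thm:R1} and~\ref{thm:R2} exclude all other critical points and give the bound in (i). Theorems~\ref{thm:origin} and~\ref{thm:hess} give (ii)--(iv).

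\section{Proofs for Sections~\ref{sec:intro} and~\ref{sec:landscape}}\label{sec:proofs}
Since $f$ is invariant under a global phase, we always rotate $\bz$ so that
\[
\bz=s\bx+\bu,\qquad s\ge0,\qquad\bu\perp\bx,\qquad \Delta:=\dist(\bz,\bx)=\|\bz-\bx\| .
\]
By Appendix~\ref{app:grad},
\begin{equation}\label{eq:grad}
\nabla f(\bz)=2e^{\bz^*\BN\bz}\BS\bz,\qquad
\BS=\BS(\bz)=\av{H_k'(r_k)\,\ba_k\ba_k^*}+h(\bz)\BN .
\end{equation}

\subsection{Technical lemmas}
The first two lemmas describe the growth of $h$ and give a direction along which $f$ increases.

\begin{lemma}\label{lem:growth}
Assume (C1) and (C2). Then $\ell\le2\Delta\|\bz+\bx\|$. On $\MR_1$ we have $h\ge25\Delta^2$. On $\MR_2$ we have $h\ge\kappa^2/400$ and $h\ge\frac{\kappa^2}{804}(1+\|\bz\|^2)$.
\end{lemma}

\begin{lemma}\label{lem:direction}
Assume (C1) and (C3). For every $\bz$ and every $\bw\perp\bx$,
\begin{equation}\label{eq:twobounds}
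\bw^*\BS\bw\ge(\Gamma h-2)\|\bw\|^2,\qquad \bz^*\BS\bz-\bx^*\BS\bx\ge h/2 .
\end{equation}
Moreover, the vector $\bv=(1+s^2)\bz-2s\bx=s(s^2-1)\bx+(1+s^2)\bu$ satisfies
\begin{equation}\label{eq:key}
\re(\bv^*\BS\bz)\ge(\Gamma h-2)\|\bu\|^2+\tfrac12s^2h .
\end{equation}
\end{lemma}

The next two lemmas concern the weights. They hold for every distribution of $\ba$.

\begin{lemma}\label{lem:weights}
The maximum in \eqref{eq:weights} is attained, and
\[
\frac1m\sum_k\rho_k^{(L)}\ba_k\ba_k^*\preceq L\BI,\qquad L\tr\BW_L=\frac1m\sum_k\big(1-\rho_k^{(L)}\big)\le1 .
\]
If $\frac1m\sum_k\ba_k\ba_k^*\preceq L\BI$, then $\rho_k^{(L)}=1$ for all $k$.
\end{lemma}

\begin{lemma}\label{lem:transfer}
Let $\nu\in(0,1]$ and $m\ge C\nu^{-2}n$, with $C$ absolute. With probability at least $1-e^{-\nu^2m/2}$,
\begin{equation}\label{eq:transfer}
\left|\frac1m\sum_{k=1}^m\frac{F_1(|\ba_k^*\bu|^2)F_2(|\ba_k^*\bv|^2)}{1+\ba_k^*\BW\ba_k}
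-\E\,\frac{F_1(|\ba^*\bu|^2)F_2(|\ba^*\bv|^2)}{1+\ba^*\BW\ba}\right|\le\nu
\end{equation}
holds for all $\BW\succeq0$, all $\bu,\bv\in\F^n$ and all monotone $F_1,F_2:[0,\infty)\to[0,1]$.
\end{lemma}

The last two lemmas treat the two models. The first says that damping cannot destroy the spread of the marginals.

\begin{lemma}\label{lem:spread}
Assume (A). There is $b>0$ depending only on $\sigma$, and for each $t\in(0,\sigma/2]$ there is $Q(t)<\infty$ depending only on $\sigma$ and $t$, such that
\[
\P\big(|\ba^*\bu|\ge\sigma/4,\ |\ba^*\bv|\le t,\ \ba^*\BW\ba\le Q(t)\big)\ge bt^2
\]
for all orthonormal $\bu,\bv$ and all $\BW\succeq0$ with $\tr\BW\le1$.
\end{lemma}

\begin{lemma}\label{lem:estimator}
Assume (B). There are a constant $C_\xi\ge1$ and functions $\omega,\zeta$ tending to zero at infinity, all depending only on the law of $\xi$, with the following property. Suppose \eqref{eq:transfer} holds with $\nu=\epsilon^2$, and put $\theta=\omega(\epsilon^{-1/2})+4\sqrt\epsilon$. Then:
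\begin{enumerate}
\item[(a)] $\|\av{\ba_k\ba_k^*}-\BI\|\le\theta$.
\item[(b)] $\|\MX(\bt)\|\le C_\xi\big(M\av{|t_k|}+\|\bt\|_\infty(\omega(M)+4\epsilon M)\big)$ for all $\bt\in\R^m$ and $M\ge1$.
\item[(c)] If $R\ge1$, $\|\bw\|^2\le2$ and $t_k=T_R(|\ba_k^*\bw|^2)$, then $\|\MX(\bt)-\bw\bw^*\|\le C_\xi(\zeta(R)+R\theta)$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:R1}}
On $\MR_1$ we have $|s-1|\le1/100$ and $\Delta^2=(s-1)^2+\|\bu\|^2$. Lemma~\ref{lem:growth} and \eqref{eq:key} give
\[
\re(\bv^*\BS\bz)\ge-2\Delta^2+\tfrac{25}2s^2\Delta^2\ge10\Delta^2 .
\]
Also $\|\bv\|\le\max\{s(s+1),1+s^2\}\Delta\le3\Delta$. Since $\bz^*\BN\bz\ge0$, formula \eqref{eq:grad} yields $\|\nabla f(\bz)\|\ge2\|\BS\bz\|\ge6\Delta$. \qed

\subsection{Proof of Theorem~\ref{thm:R2}}
On $\MR_2$, Lemma~\ref{lem:growth} gives $\Gamma h\ge3$, so $\Gamma h-2\ge\Gamma h/3\ge h$. By \eqref{eq:key}, $\re(\bv^*\BS\bz)\ge\frac12h\|\bz\|^2$. Also $\|\bv\|\le(1+s^2)\|\bz\|\le(1+\|\bz\|^2)\|\bz\|$. Therefore
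\[
\|\nabla f(\bz)\|\ge2\|\BS\bz\|\ge\frac{h\,\|\bz\|}{1+\|\bz\|^2}\ge\frac{\kappa^2}{804}\|\bz\| . \tag*{\qed}
\]

\subsection{Proof of Theorem~\ref{thm:origin}}
By \eqref{eq:grad}, $\nabla^2f(0)[\bw,\bw]=2\bw^*\BS(0)\bw$. The origin lies in $\MR_2$, so $h(0)\ge\kappa^2/400$ and $\Gamma h(0)\ge3$. Both claims now follow from \eqref{eq:twobounds} at $\bz=0$. \qed

\subsection{Proof of Theorem~\ref{thm:hess}}
Let $\|\bw\|=1$, and let $d_k,h',h'',q',q''$ be as in Appendix~\ref{app:grad}. Note that $|d_k|\le2|\ba_k^*\bz||\ba_k^*\bw|$. Since $y_k\le\delta_k/\delta$,
\begin{equation}\label{eq:az}
|\ba_k^*\bz|^2\le y_k+|r_k|\le\frac2\delta\max\{\delta_k,|r_k|\}.
\end{equation}
It follows that $H_k'(r_k)^2|\ba_k^*\bz|^2\le2|r_k|/\delta$ and $H_k''(r_k)|\ba_k^*\bz|^2\le2/\delta$. By (C1) and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:hprime}
|h'|\le4\sqrt{\ell/\delta},\qquad |h''|\le16/\delta+4 .
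\end{equation}
For $\|\bz\|\le2$ we have $h\le\ell\le18$, $|q'|\le4\Lambda$ and $0\le q''\le2\Lambda$. Hence \eqref{eq:hess} proves (iv).

For (iii), assume $\im(\bz^*\bw)=0$. The matrix $\bz\bw^*+\bw\bz^*$ has eigenvalues $\bz^*\bw\pm\|\bz\|$, so (C2) gives $\av{|d_k|}\ge\kappa\|\bz\|$. Let $J=\{k:|r_k|\le\delta_k\}$. By \eqref{eq:az} and the Cauchy--Schwarz inequality,
\[
\av{|d_k|\one{k\notin J}}\le4\sqrt{\ell/\delta}.
\]
If $\Delta\le1$, then $\ell\le6\Delta$. So $\av{|d_k|\one{k\in J}}\ge\kappa/2$ once $\Delta$ is small in terms of $\kappa$. For $k\in J$ we have $H_k''(r_k)\ge1/(3\delta_k)$. Applying the Cauchy--Schwarz inequality again,
\[
\av{H_k''(r_k)d_k^2}\ge\frac{\av{|d_k|\one{k\in J}}^2}{3\av{\delta_k}}\ge\frac{\kappa^2}{48\delta}\ge33 .
\]
Thus $h''\ge33-4=29$. By \eqref{eq:hess} and \eqref{eq:hprime},
\[
e^{-\bz^*\BN\bz}\,\nabla^2f(\bz)[\bw,\bw]\ge29-32\Lambda\sqrt{6\Delta/\delta},
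\]
which is at least $1$ when $\Delta$ is small in terms of $\kappa$ and $\Lambda$. \qed

\subsection{Proof of Theorem~\ref{thm:random}}
Condition (C1) always holds, by Lemma~\ref{lem:weights}. We work on the event \eqref{eq:transfer}, with a constant $\nu$ that is chosen last. No other random event is needed.

After scaling and a change of sign, a nonzero Hermitian matrix of rank at most two has the form $\bu\bu^*\pm\beta\bv\bv^*$, with $\bu,\bv$ orthonormal and $0\le\beta\le1$. The plus sign only increases $|\ba^*\BD\ba|$. So it suffices to verify (C2) for
\begin{equation}\label{eq:D}
\BD=\bu\bu^*-\beta\bv\bv^*,\qquad\|\BD\|=1 .
\end{equation}

\paragraph{Model (A), condition (C2).}
We have $\tr\BW_2\le1$. Lemma~\ref{lem:spread} with $t=\sigma/8$ gives
\[
\E\,\frac{\one{|\ba^*\bu|\ge\sigma/4}\one{|\ba^*\bv|\le\sigma/8}}{1+\ba^*\BW\ba}\ge p_0:=\frac{b\sigma^2}{64(1+Q(\sigma/8))}
\]
for every $\BW\succeq0$ of trace at most one. When both indicators equal one, $\ba^*\BD\ba\ge3\sigma^2/64$. For $\nu\le p_0/2$, inequality \eqref{eq:transfer} with $\BW=\BW_2$ therefore gives (C2) with $\kappa=3\sigma^2p_0/128$.

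\paragraph{Model (A), condition (C3).}
Let $K=\lceil384\Gamma/(b\sigma^2)\rceil$ and $t_i=2^{-i}\sigma$ for $1\le i\le K$. Choose
\[
\eta=t_K^2/2,\qquad L=\max\{2,Q(t_1),\dots,Q(t_K)\},\qquad \nu\le bt_K^2/4 .
\]
From \eqref{eq:NA} and Lemma~\ref{lem:weights} we get $\bx^*\BN\bx\le1/2$ and $0\preceq\BN\preceq\frac{L}{2\eta\kappa}\BI$.

Now let $\bu\perp\bx$ be a unit vector. Apply Lemma~\ref{lem:spread} with $\bv=\bx$ and with the matrix $L\BW_L$, whose trace is at most one. On the event in that lemma, $\ba^*\BW_L\ba\le1$. So \eqref{eq:transfer} gives
\[
\frac1m\sum_k\rho_k^{(L)}\one{|\ba_k^*\bu|\ge\sigma/4}\one{y_k\le t_i^2}\ge\frac{bt_i^2}2-\nu\ge\frac{bt_i^2}4,\qquad 1\le i\le K .
\]
Since $\eta\bar y\le t_K^2$, summing a geometric series shows that
\[
\frac1{y_k+\eta\bar y}\ge\frac13\sum_{i=1}^Kt_i^{-2}\one{y_k\le t_i^2}.
\]
Hence $\bu^*\BN\bu\ge\frac12\cdot\frac{\sigma^2}{16}\cdot\frac13\cdot\frac{Kb}4\ge\Gamma$.

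\paragraph{Model (B), condition (C2).}
Take $\nu=\epsilon^2$. Fix $R_0\ge1$ with $C_\xi\zeta(R_0)\le1/8$, and then $M_0\ge1$ with $C_\xi R_0\,\omega(M_0)\le1/8$. Let $\epsilon$ be so small that $C_\xi R_0\theta\le1/8$ and $4C_\xi R_0M_0\epsilon\le1/8$. For $\BD$ as in \eqref{eq:D}, put
\[
t_k=T_{R_0}(|\ba_k^*\bu|^2)-T_{R_0}(\beta|\ba_k^*\bv|^2).
\]
The function $T_{R_0}$ is $1$-Lipschitz with values in $[0,R_0]$, so $|t_k|\le\min\{R_0,|\ba_k^*\BD\ba_k|\}$. Since $\MX$ is linear, Lemma~\ref{lem:estimator}(c), applied to $\bu$ and to $\sqrt\beta\,\bv$, gives $\|\MX(\bt)-\BD\|\le1/2$. Part (b) of that lemma then yields
\[
\tfrac12\le\|\MX(\bt)\|\le C_\xi M_0\av{|\ba_k^*\BD\ba_k|}+\tfrac14 .
\]
So (C2) holds with $\kappa=1/(4C_\xi M_0)$, for every sufficiently small $\epsilon$.

\paragraph{Model (B), condition (C3).}
Set $\gamma=2\Gamma$. If $\theta\le1/2$, Lemma~\ref{lem:estimator}(a) gives $\bar y\in[1/2,2]$ and $|1/\bar y-1|\le2\theta$. Part (c) with $\bw=\bx/\sqrt{\bar y}$ gives
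\[
\|\widehat\BX-\bx\bx^*\|\le C_\xi(\zeta(R)+R\theta)+2\theta .
\]
Choose $R$ large and then $\epsilon$ small, so that the right side is at most $1/(8\gamma)$. By \eqref{eq:NB},
\[
\gamma(\BI-\bx\bx^*)\preceq\bar y\BN\preceq\gamma(\BI-\bx\bx^*)+\tfrac14\BI .
\]
This implies (C3) with $\Lambda=2\gamma+1$. \qed

\subsection{Proof of Corollary~\ref{cor:lc}}
Without weights, $f$ depends only on the numbers $|\ba_k^*\bz|$ and $y_k$. For invertible $\BM$, these are unchanged by the substitution $(\ba_k,\bx,\bz)\mapsto(\BM\ba_k,(\BM^*)^{-1}\bx,(\BM^*)^{-1}\bz)$. So we may assume $\E\ba\ba^*=c_0\BI$, with an absolute constant $c_0$ of our choice. As a real vector, $\ba$ is then a multiple of an isotropic log-concave vector. By Lemma~\ref{lem:lc}(a), applied to marginals of real dimension $2$ or $4$, condition (A) holds with $\sigma$ depending only on $c_0$.

Assume $m\ge2n$. Rescale the real vectors representing the $\ba_k$ to be isotropic, and append independent standard Gaussian coordinates until they have length $m$. Lemma~\ref{lem:lc}(b) shows that $\frac1m\sum_k\ba_k\ba_k^*\preceq Cc_0\BI$ with probability at least $1-e^{-c\sqrt m}$. Take $c_0=2/C$. On this event all weights in \eqref{eq:loss} and \eqref{eq:NA} equal one, by Lemma~\ref{lem:weights}, and Theorem~\ref{thm:main} applies. \qed

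\subsection{Proof of Theorem~\ref{thm:nogo}}
Let $\BD'=\BD-D_{11}\be_1\be_1^\top$. The computation behind \eqref{eq:second} gives
\[
\E(\ba^\top\BD\ba)^2\ge(\tr\BD)^2+\tfrac{16}{25}\|\BD'\|_F^2 .
\]
Since $\BD'$ has rank at most three, $|D_{11}|\le|\tr\BD|+\sqrt3\|\BD'\|_F$. This proves stability.

For $\bx=\be_1$ all $y_k$ equal one. On a balanced sample, $f(\bz)$ is therefore determined by $\|\bz\|$ and the law of $\ba^\top\bz$. In particular, $f$ is invariant under sign changes of the coordinates. Both $4\xi_1+\xi_j$ and $\xi_1+2\xi_j$ are uniform on $\{\pm1,\pm3,\pm5,\pm7\}$, and $16+5=1+20$. Hence
\begin{equation}\label{eq:swap}
f\big(4t\be_1+\sqrt5\,t\be_j+\bw\big)=f\big(t\be_1+2\sqrt5\,t\be_j+\bw\big)
\end{equation}
for $j\ge2$, $t>0$ and $\bw\perp\be_1,\be_j$.

Under (a), sign invariance makes $\nabla f(0)$ vanish and makes $\BH=\nabla^2f(0)$ diagonal. Equation \eqref{eq:swap} with $\bw=0$ gives $16H_{11}+5H_{jj}=H_{11}+20H_{jj}$. So $\BH$ is a multiple of the identity, necessarily a negative one, and (b) holds.

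Now consider the cone
\[
\MK=\Big\{\bz\ne0:\ \sqrt5\,|z_1|\le4\max_{j\ge2}|z_j|\Big\},
\]
which does not contain $\pm\bx$. By (b) and the growth at infinity, $f$ attains its infimum over $\MK$. Suppose a minimizer satisfies the defining inequality with equality. After sign changes it has the form on the left of \eqref{eq:swap}. The point on the right is then another minimizer, and it satisfies the inequality strictly. So some minimizer is interior to $\MK$, and it is a local minimizer of $f$.

Finally, the vector of multiplicities of an i.i.d.\ sample takes at most $(m+1)^P$ values. When $P$ divides $m$, the balanced value is the most likely one. \qed

\section{Proofs of technical lemmas}\label{sec:tech}
\subsection{Proof of Lemma~\ref{lem:growth}}
Let $\bp=\bz-\bx$ and $\bq=\bz+\bx$. Then $\bz\bz^*-\bx\bx^*=\frac12(\bp\bq^*+\bq\bp^*)$. Since $\bp^*\bq$ is real, this matrix has eigenvalues $\frac12(\bp^*\bq\pm\|\bp\|\|\bq\|)$. Also $|r_k|\le|\ba_k^*\bp||\ba_k^*\bq|$. Conditions (C2) and (C1) therefore give
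\[
\tfrac\kappa2\Delta\|\bq\|\le\ell\le2\Delta\|\bq\|,\qquad\text{where }\|\bq\|\ge\sqrt{1+\|\bz\|^2}\ge1 .
\]
Next, $H_k(r)\ge r^2/(|r|+2\delta_k)$. The Cauchy--Schwarz inequality and $\av{\delta_k}\le4\delta$ yield
\[
h\ge\frac{\ell^2}{\ell+8\delta}=\frac{\ell^2}{\ell+\kappa^2/200}.
\]
The right side increases with $\ell$. On $\MR_1$, inserting $\ell\ge\kappa\Delta/2$ and using $\kappa\Delta/2\le\kappa^2/200$ gives $h\ge25\Delta^2$.

On $\MR_2$ we have $\ell\ge\kappa^2/200$, so $h\ge\ell/2\ge\kappa^2/400$. There we also have $\sqrt{1+\|\bz\|^2}\le2+\Delta\le201\Delta/\kappa$. Hence $h\ge\frac\kappa4\Delta\|\bq\|\ge\frac{\kappa^2}{804}(1+\|\bz\|^2)$. \qed

\subsection{Proof of Lemma~\ref{lem:direction}}
The first bound in \eqref{eq:twobounds} follows from $|H_k'|\le1$, (C1) and (C3). For the second, convexity and $H_k(0)=0$ give $rH_k'(r)\ge H_k(r)$. Therefore
\[
\bz^*\BS\bz-\bx^*\BS\bx=\av{r_kH_k'(r_k)}+h\,(\bz^*\BN\bz-\bx^*\BN\bx)\ge h-h/2 .
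\]
Expanding $\bu=\bz-s\bx$ gives the identity
\[
\bu^*\BS\bu+s^2(\bz^*\BS\bz-\bx^*\BS\bx)=(1+s^2)\,\bz^*\BS\bz-2s\re(\bx^*\BS\bz)=\re(\bv^*\BS\bz).
\]
Together with \eqref{eq:twobounds}, this proves \eqref{eq:key}. \qed

\subsection{Proof of Lemma~\ref{lem:weights}}
The objective in \eqref{eq:weights} is continuous and tends to $-\infty$ as $\tr\BW\to\infty$, so a maximizer exists. The gradient there is $\frac1m\sum_k\rho_k^{(L)}\ba_k\ba_k^*-L\BI$. By optimality over the positive semidefinite cone, the gradient is negative semidefinite and orthogonal to $\BW_L$. Since $\rho_k^{(L)}\ba_k^*\BW_L\ba_k=1-\rho_k^{(L)}$, these are the two displayed claims.

If $\frac1m\sum_k\ba_k\ba_k^*\preceq L\BI$, then $\log(1+t)<t$ for $t>0$ shows that the objective is negative unless all $\ba_k^*\BW\ba_k$ vanish. It equals zero at $\BW=0$, which gives the last claim. \qed

\subsection{Proof of Lemma~\ref{lem:transfer}}
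Work on the event of Lemma~\ref{lem:vc}. A monotone function $F:[0,\infty)\to[0,1]$ equals $\int_0^1\one{F>t}\,dt$, and each set $\{F>t\}$ is an interval. So for any four such functions and any four vectors, the sample mean of $\prod_{i=1}^4F_i(|\ba^*\bv_i|^2)$ is within $\nu$ of its expectation.

The weight is an average of products of this kind:
\[
\frac1{1+\ba^*\BW\ba}=\E_{\bg_1,\bg_2}\Big[e^{-|\ba^*\bg_1|^2}e^{-|\ba^*\bg_2|^2}\Big].
\]
Here $\bg_1,\bg_2$ are independent $\mathcal N(0,\BW/2)$ vectors if $\F=\R$. If $\F=\C$, then $\bg_1$ is a circular Gaussian vector with covariance $\BW$, and $\bg_2=0$. Apply the four-factor bound to $\bu,\bv,\bg_1,\bg_2$ and average over $\bg_1,\bg_2$. \qed

\subsection{Proof of Lemma~\ref{lem:spread}}
The idea is to perturb $\bv$ in a random direction that detects large values of $\ba^*\BW\ba$. Let $\bg$ be a centered Gaussian vector with covariance $\BW$, circular if $\F=\C$, and independent of $\ba$. For $0<\alpha\le1/4$ consider the event
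\[
E_\alpha=\{|\ba^*\bu|\ge\sigma/4,\ |\ba^*(\bv+\alpha\bg)|\le t/2\}.
\]
By Markov's inequality, $\alpha\|\bg\|\le1/2$ with probability at least $3/4$. For such a $\bg$, write $\bv+\alpha\bg=\beta_1\bu+\beta_2\bv'$, where $\bu,\bv'$ are orthonormal, $|\beta_1|\le1/2$ and $1/2\le\beta_2\le3/2$. Then $E_\alpha$ occurs whenever $(\ba^*\bu,\ba^*\bv')$ lies in
\[
\{(s_1,s_2):\ \sigma/4\le|s_1|\le\sigma/2,\ |s_2+\beta_1s_1/\beta_2|\le t/3\}.
\]
This set is contained in $\{|s_1|,|s_2|\le\sigma\}$. For either field, its volume is at least $t^2$ times a positive constant depending on $\sigma$. By (A), there is $b=b(\sigma)>0$ such that
\[
\P(E_\alpha)\ge4bt^2\qquad\text{for all }0<\alpha\le1/4 .
\]

Let $V=\alpha(\ba^*\BW\ba)^{1/2}$. Given $\ba$, the variable $\alpha\ba^*\bg$ is Gaussian with variance $V^2$, and its real part has density at most $1/V$. Choose $M\ge2$, depending only on $\sigma$ and $t$, so large that
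\[
\P(E_\alpha,\ V>M)\le\frac1M\le bt^2,\qquad
\P\big(V<1/M,\ \alpha|\ba^*\bg|>t/2\big)\le\frac4{M^2t^2}\le bt^2 .
\]
Let $K=\lceil1/(bt^2)\rceil$. For $\alpha=M^{-3i}$, $1\le i\le K$, the $K$ events $\{1/M\le V\le M\}$ are disjoint. So one of them has probability at most $bt^2$, and we fix that $\alpha$.

Subtracting the three bounds, we find that with probability at least $bt^2$ the event $E_\alpha$ occurs together with $V<1/M$ and $\alpha|\ba^*\bg|\le t/2$. In that case $|\ba^*\bu|\ge\sigma/4$, $|\ba^*\bv|\le t$ and $\ba^*\BW\ba\le M^{6K}=:Q(t)$. \qed

\subsection{Proof of Lemma~\ref{lem:estimator}}
In this proof $C$ is an absolute constant, and $C_\xi$ may increase from line to line.

\paragraph{Uniform integrability.}
Define $\omega(M)=\sup\E(|\ba^*\bu|^2-M)_+$, where the supremum is over all $n$ and all unit vectors $\bu$. Write $\xi=\xi'+\xi''$, where $\xi'$ is the centered version of $\xi\one{|\xi|\le B}$. Split $\ba^*\bu=Y'+Y''$ accordingly. Then
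\[
\E(|\ba^*\bu|^2-M)_+\le2\E|Y''|^2+\frac{\E|Y'|^4}M\le2\E|\xi|^2\one{|\xi|>B}+\frac{3(2B)^4}M .
\]
Letting $M\to\infty$ and then $B\to\infty$ shows that $\omega(M)\to0$.

\paragraph{The weights are close to one.}
Let $\BW=\BW_{1+\epsilon}$. By Lemma~\ref{lem:weights}, by \eqref{eq:transfer} with $F_1=F_2=1$, and by isotropy,
\[
(1+\epsilon)\tr\BW=\frac1m\sum_k(1-\rho_k)\le\tr\BW+\epsilon^2 .
\]
Thus $\tr\BW\le\epsilon$ and $\frac1m\sum_k(1-\rho_k)\le2\epsilon$. Using \eqref{eq:transfer} with the zero matrix, we obtain
\begin{equation}\label{eq:transferB}
\big|\av{F_1(|\ba_k^*\bu|^2)F_2(|\ba_k^*\bv|^2)}-\E F_1(|\ba^*\bu|^2)F_2(|\ba^*\bv|^2)\big|\le3\epsilon
\end{equation}
for all $\bu,\bv$ and all monotone $F_1,F_2$ with values in $[0,1]$.

\paragraph{Parts (a) and (b).}
For unit $\bu$ and $M\ge1$, \eqref{eq:transferB} and Lemma~\ref{lem:weights} give
\[
1-\omega(M)-3\epsilon M\le\av{\min\{|\ba_k^*\bu|^2,M\}}\le\av{|\ba_k^*\bu|^2}\le1+\epsilon .
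\]
Taking $M=\epsilon^{-1/2}$ proves (a). For general $M$ we get
\begin{equation}\label{eq:ui}
\av{(|\ba_k^*\bu|^2-M)_+}\le\omega(M)+4\epsilon M .
\end{equation}
Hence $\|\av{t_k\ba_k\ba_k^*}\|\le M\av{|t_k|}+\|\bt\|_\infty(\omega(M)+4\epsilon M)$. Deleting the diagonal of a matrix at most doubles its norm, and $\psi$ is bounded. This proves (b).

\paragraph{Part (c): reduction to expectations.}
Let $\Theta(s)=T_R(|s|^2)\in[0,R]$. Truncate $|\ba^*\bu|^2$ at $M=\epsilon^{-1/2}$ and use \eqref{eq:transferB} and \eqref{eq:ui}. This gives
\[
\big\|\av{t_k\ba_k\ba_k^*}-\E\,\Theta(\ba^*\bw)\ba\ba^*\big\|\le2R\theta .
\]
Applying \eqref{eq:transferB} to the vectors $\bw$ and $\be_j$ gives $|\av{t_k\psi(a_{kj})}-\E\,\Theta(\ba^*\bw)\psi(a_j)|\le C_\xi R\epsilon$, where $a_j$ is the $j$th entry of $\ba$. It remains to prove that
\begin{align}
\big|\E\,\Theta(\ba^*\bw)a_j\bar a_l-(w_j\bar w_l+\tau\bar w_jw_l)\big|&\le C|w_j||w_l|\,\zeta(R)\qquad(j\ne l),\label{eq:off}\\
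\big|\E\,\Theta(\ba^*\bw)\psi(a_j)-|w_j|^2\big|&\le C_\xi\,\zeta(R).\label{eq:diag}
\end{align}
Indeed, the errors in \eqref{eq:off} form a matrix of Frobenius norm at most $2C\zeta(R)$. The definition of $\MX$ turns $w_j\bar w_l+\tau\bar w_jw_l$ into $w_j\bar w_l$, since $\tau=1$ in the real case and $\tau<1$ in the complex case. The errors in \eqref{eq:diag} form a diagonal matrix. So (c) follows from these two bounds.

\paragraph{Part (c): the expectations.}
For independent copies $\xi_1,\xi_2$ of $\xi$, define
\[
\zeta(R)^2=\E\Big[|\xi_1\xi_2|^2\min\Big\{1,\frac{1+|\xi_1|^2+|\xi_2|^2}R\Big\}\Big].
\]
Then $\zeta\le1$, and $\zeta(R)\to0$ by dominated convergence. Write $\Theta(s)=|s|^2+U(s)$, where $U(s)=-|s|^4/(R+|s|^2)$. With $\chi(t)=\min\{1,t^2/R\}$, scaling from the case $R=1$ gives
\[
\|\nabla U(s)\|\le C|s|\chi(|s|),\qquad\|\nabla^2U(s)\|\le C\chi(|s|).
\]

To prove \eqref{eq:off}, write $\ba^*\bw=Y+p+q$, where $p=\bar a_jw_j$ and $q=\bar a_lw_l$. The three summands are independent, and $a_j,a_l$ are centered. So in $\E\,\Theta(\ba^*\bw)a_j\bar a_l$ we may replace $\Theta(\ba^*\bw)$ by
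\[
\Theta(Y+p+q)-\Theta(Y+p)-\Theta(Y+q)+\Theta(Y).
\]
This mixed difference equals $2\re(p\bar q)$ up to an error of at most $C|p||q|\chi(|Y|+|p|+|q|)$. The main term contributes
\[
\E\big[2\re(p\bar q)\,a_j\bar a_l\big]=w_j\bar w_l+\tau\bar w_jw_l .
\]
Since $\E|Y|^2\le2$, Jensen's inequality in $Y$ bounds the contribution of the error by $C|w_j||w_l|\zeta(R)^2$.

To prove \eqref{eq:diag}, write $\ba^*\bw=Y+p$ with $p=\bar a_jw_j$, and let $Z=|Y|+|p|$. By construction, $\E\psi(\xi)=0$ and $\E|\xi|^2\psi(\xi)=1$. So we may replace $\Theta(Y+p)$ by
\[
\Theta(Y+p)-\Theta(Y)=|p|^2+2\re(\bar Yp)+U(Y+p)-U(Y).
\]
Against $\psi(a_j)$, the first term contributes $|w_j|^2$, and the second contributes zero because $\E Y=0$. The rest contributes at most
\[
C_\xi\,\E\big[|a_j|Z\chi(Z)\big]\le C_\xi(\E Z^2)^{1/2}\big(\E|a_j|^2\chi(Z)\big)^{1/2}\le C_\xi\,\zeta(R). \tag*{\qed}
\]

\section{Conclusion and outlook}\label{sec:conclusion}
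A benign landscape at the optimal order $m\gtrsim n$ does not require Gaussian measurements or overparametrization, and it can be achieved with no saddle point other than the origin. For i.i.d.\ centered entries of finite variance, Theorem~\ref{thm:main} covers every law for which all signals are identifiable. For dependent entries, a lower bound on the two-dimensional marginals is enough.

The constants in our proofs are very large, and we make no claim about the best ratio $m/n$ or about practical running times. For heavy-tailed vectors the weights require a convex program in an $n\times n$ matrix, although it is solved only once for a given set of measurement vectors. We have treated exact data only, whereas \cite{Mc1,Mc2} also allow noise. Finally, Theorem~\ref{thm:nogo} concerns coordinate-free losses and does not apply to constructions such as \eqref{eq:NB}. It remains open which other distributions admit a cheaply computable matrix satisfying (C3).

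\appendix
\section{Auxiliary lemmas}
\begin{lemma}\label{lem:vc}
Let $\ba_1,\dots,\ba_m$ be independent copies of any random vector $\ba\in\F^n$, and let $\nu\in(0,1]$. If $m\ge C\nu^{-2}n$, with $C$ absolute, then with probability at least $1-e^{-\nu^2m/2}$ every set of the form
\[
\{\ba:\ |\ba^*\bv_i|^2\in I_i\ \text{ for }i=1,\dots,4\},\qquad \bv_i\in\F^n,\quad I_i\text{ intervals},
\]
has empirical frequency within $\nu$ of its probability.
\end{lemma}
\begin{proof}
A class defined by a Boolean formula in $s$ polynomial inequalities of degree at most $d$, with $p$ real parameters, has VC dimension at most $2p\log_2(8eds)$ \cite[Theorem~2.2]{GJ}. Here $s$ and $d$ are bounded and $p=O(n)$. For a class of VC dimension $V$, the expected maximal deviation is at most $C\sqrt{V/m}$ \cite[Theorem~8.3.23]{Ve}, which is at most $\nu/2$ under our assumption. The bounded differences inequality completes the proof.
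\end{proof}

\begin{lemma}\label{lem:lc}
\begin{enumerate}
\item[(a)] \cite[Theorems~5.1 and~5.14]{LV} Marginals of log-concave laws are log-concave. An isotropic log-concave density on $\R^d$ is at least $2^{-8d}$ on the ball of radius $1/9$ about the origin.
\item[(b)] \cite[Theorem~3.6]{ALPT} An $m\times m$ matrix with i.i.d.\ isotropic log-concave rows has norm at most $C\sqrt m$ with probability at least $1-e^{-c\sqrt m}$, where $c,C>0$ are absolute.
\end{enumerate}
\end{lemma}

\section{Gradient and Hessian of the loss function}\label{app:grad}
We have
\[
H_k'(r)=\frac r{\sqrt{r^2+\delta_k^2}},\qquad H_k''(r)=\frac{\delta_k^2}{(r^2+\delta_k^2)^{3/2}} .
\]
Along the line $\bz+t\bw$, the $k$th residual equals $r_k+td_k+t^2|\ba_k^*\bw|^2$, where $d_k=\ba_k^*(\bz\bw^*+\bw\bz^*)\ba_k$. The first two derivatives at $t=0$ of $h$ and of $q(\bz)=\bz^*\BN\bz$ are therefore
\begin{align*}
h'&=\av{H_k'(r_k)d_k},& h''&=\av{H_k''(r_k)d_k^2+2H_k'(r_k)|\ba_k^*\bw|^2},\\
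q'&=2\re(\bw^*\BN\bz),& q''&=2\bw^*\BN\bw .
\end{align*}
The first derivative of $f$ is $e^q(h'+q'h)=2e^q\re(\bw^*\BS\bz)$, which is \eqref{eq:grad}. The second is
\begin{equation}\label{eq:hess}
\nabla^2f(\bz)[\bw,\bw]=e^{q}\big(h''+2q'h'+(q''+(q')^2)h\big).
\end{equation}

\end{document}
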